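\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\x{{\bf x}}
\def\eps{\varepsilon}
\def\Pt{\widetilde P}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cS{\mathcal S}
\def\cG{\mathcal G}

\begin{document}
\title{A short proof of a structure theorem for radial solutions of quasilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Sfecci on radial solutions of $\Delta_p u+k(|\x|)f(u)=0$, where $f$ is supercritical near zero and is modelled on $u|u|^{q-2}-u|u|^{Q-2}$ with $q<Q$. The theorem provides fast and slow decay solutions with any prescribed number of zeros. Its original proof rests on invariant manifold theory. Ours uses two monotone Pohozaev functions and the mean value theorem.
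\end{abstract}

\vspace{3mm}
\noindent\textbf{Key Words:} supercritical equations, radial solutions, nodal solutions, Pohozaev identity, shooting method.\\
\textbf{MR Subject Classification:} 35J92, 34B40, 34C10.

\section{Introduction}

This paper concerns the radial solutions of
\begin{equation}\label{plap}
\Delta_p u+k(|\x|)f(u)=0\,,\qquad \x\in\RR^n\,,
\end{equation}
where $\Delta_p$ is the $p$-Laplacian, $n>p$, and $k\in C^1(0,+\infty)$. As in \cite{Sf}, $1<p\le2$ is a standing assumption. With $r=|\x|$ and $\phi(s)=s|s|^{p-2}$, the equation becomes
\begin{equation}\label{rad}
\big(r^{n-1}\phi(u')\big)'+r^{n-1}k(r)f(u)=0\,.
\end{equation}
The hypotheses are those of \cite{Sf}. The nonlinearity satisfies, for some $d^\pm>0$,
\begin{equation}\label{F}\tag{\bf F}
f(u)=u|u|^{q-2}b(u)\,,\qquad
\begin{cases}
q>2\,,\quad b\in C^1(\RR)\,,\\
b>0\text{ in }(-d^-,d^+)\,,\quad b(-d^-)=b(d^+)=0\,,
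\end{cases}
\end{equation}
and the weight satisfies
\begin{equation}\label{K}\tag{\bf K}
k(r)=h(r)r^\delta\,,\qquad
\begin{cases}
h>0\,,\quad\delta>-p\,,\\
h\text{ has finite positive limits at $0$ and at $\infty$}\,,\\
\limsup_{r\to0}rh'(r)<+\infty\,,\\
\lim_{r\to\infty}r^{1+\varpi}h'(r)=0\text{ for some }\varpi>0\,.
\end{cases}
\end{equation}

A solution of \eqref{rad} is {\em regular} if it has a finite limit $d$ at $r=0$; it is then written $u(r,d)$. A solution which tends to zero at infinity has {\em fast decay} if $r^{\frac{n-1}{p-1}}u'(r)$ has a finite limit as $r\to\infty$, and {\em slow decay} if this limit is infinite. A zero of $u$ is {\em nondegenerate} if $u'\ne0$ there. We write $p^*=np/(n-p)$.

For $k\equiv1$ and nonlinearities such as $u|u|^{q-2}-u|u|^{Q-2}$, positive solutions were studied in \cite{KMPT,Tang00,Tang01}. Nodal fast decay solutions were found in \cite{KabYY,YY94} for weighted pure powers, and in \cite{DalFra} for more general superlinear terms with $p=2$. Under \eqref{F} and \eqref{K}, Sfecci \cite{Sf} obtained the following result. Our purpose is to give it a simpler proof.

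\begin{theorem}\label{main}
Let \eqref{F} and \eqref{K} hold, and let $l:=p\frac{q+\delta}{p+\delta}>p^*$.
\begin{description}
\item[(+)] There are numbers $0<A_0<A_1<\cdots$ and $A_j^*\in[A_{j-1},A_j)$, $j\ge1$, such that, with $A_0^*=0$, the following holds for each $j\ge0$. For $A_j^*<d\le A_j$ the regular solution $u(r,d)$ has exactly $j$ zeros, all nondegenerate. It has slow decay if $A_j^*<d<A_j$ and fast decay if $d=A_j$. For $j=0$ these solutions are positive.
\item[(--)] There are numbers $0<B_0<B_1<\cdots$ and $B_j^*\in[B_{j-1},B_j)$, $j\ge1$, such that, with $B_0^*=0$, the same holds for $u(r,-d)$ and $B_j^*<d\le B_j$. For $j=0$ these solutions are negative.
\end{description}
\end{theorem}

The proof in \cite{Sf} is the only one we know of. After a Fowler transformation, it determines the phase portrait of a limiting autonomous system, introduces the stable and unstable manifolds of the non-autonomous system, and intersects their lifts in polar coordinates. It draws on earlier papers for the construction and convergence of these manifolds, and for a lemma which relates their winding to the number of zeros.

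Here we work directly with \eqref{rad}, and the only outside tools are Picard iteration and Gronwall's lemma. The main observation is that supercriticality leaves room for {\em two} Pohozaev functions, $P$ and $\Pt$, both nonincreasing where $r$ is large and $u$ is small. Once $P<0$, the solution has no further zeros and decays slowly. While $P\ge0$, a linear combination of $P$ and $\Pt$ bounds the energy, and this forces $r^su$ to be monotone for a whole range of exponents $s$. That single fact classifies the decaying solutions, controls the zeros of their neighbours, and settles the case of small $d$. The remaining ingredient is a compactness property, which follows from the mean value theorem.

Several of the ideas we use are classical. Pohozaev identities with a free parameter are found in Pucci and Serrin \cite{PS}. The sign of a Pohozaev function is used to detect slow decay by Kawano, Yanagida and Yotsutani \cite{KawYY,YY93}. The slope $-ru'/u$ is a standard variable; see \cite{Le} for a recent use. The shooting scheme, in which a perturbation creates at most one new zero, is that of McLeod, Troy and Weissler \cite{MTW}. The idea that lingering near a nontrivial zero of $f$ produces many zeros, which lies behind Lemma \ref{closed}, appears in Iaia, Warchall and Weissler \cite{IWW}. As in \cite{Sf}, we truncate $f$.

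Section \ref{sec2} presents the tools: the two Pohozaev functions in Section \ref{sub21}, and the resulting description of solutions at infinity in Section \ref{sub22}. Theorem \ref{main} is proved in Section \ref{sec3}.

\section{Introduction of two Pohozaev functions}\label{sec2}

In this section $u$ is a solution of \eqref{rad} on $(0,\infty)$ with $u\not\equiv0$. About $f$ we only use that it is locally Lipschitz and has the form \eqref{F} near zero. With $m=r^{n-1}\phi(u')$, the equation reads
\begin{equation}\label{sys}
u'=\phi^{-1}(r^{1-n}m)\,,\qquad m'=-r^{n-1}k(r)f(u)\,.
\end{equation}
Since $p\le2$, the function $\phi^{-1}$ is $C^1$, so Cauchy problems at $r>0$ have unique solutions. Hence
\begin{equation}\label{const}
\text{if $u'$ and $f(u)$ vanish at the same point $r>0$, then $u$ is constant.}
\end{equation}
In particular all zeros of $u$ are nondegenerate. A solution tending to zero has fast decay when $m$ has a finite limit, and slow decay when $|m|\to\infty$.

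\subsection{Monotonicity and pointwise estimates}\label{sub21}

Set
$$
\alpha=\frac{p+\delta}{q-p}\,,\qquad \nu=\frac{n+\delta}{q}\,,\qquad a=\frac{n-p}{p}\,,\qquad \mu=\frac{n-p}{p-1}\,.
$$
The hypothesis $l>p^*$ says exactly that $\nu<a$. It follows that $(q-p)(\nu-\alpha)=p(a-\nu)>0$ and that $\frac{q}{q-1}\nu<\frac{p}{p-1}a=\mu$. So we can fix $\theta$ and $\beta$ with
\begin{equation}\label{exps}
\nu<\theta<a\,,\qquad 0<\alpha<\nu<\frac{n+\delta}{q-1}<\beta<\mu\,.
\end{equation}

Let $F(s)=\int_0^sf$. We have $F(s)/(sf(s))\to1/q$ as $s\to0$, and $n+rk'/k\to n+\delta>0$ as $r\to\infty$. Since $\nu<\theta$, we can fix $\eps>0$ and $R>0$ such that, for $|s|\le\eps$ and $r\ge R$,
\begin{gather}
0\le\big(nk(r)+rk'(r)\big)F(s)\le\theta\,k(r)\,sf(s)\,,\label{super}\\
c\,r^\delta|s|^q\le k(r)F(s)\le C\,r^\delta|s|^q\,,\qquad F(s)\le|f(s)|\,.\label{size}
\end{gather}
Throughout, $c$ and $C$ are positive constants which do not depend on the solution and may change from line to line.

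Define the energy and the two Pohozaev functions by
$$
E=r^n\Big(\frac{p-1}{p}|u'|^p+k(r)F(u)\Big)\,,\qquad P=E+a\,um\,,\qquad \Pt=E+\theta\,um\,.
$$

\begin{lemma}\label{mono}
On any interval where $r\ge R$ and $|u|\le\eps$, the functions $P$ and $\Pt$ are nonincreasing, and $r^\mu E$ is nondecreasing.
\end{lemma}

\begin{proof}
By \eqref{sys},
$$
E'=r^{n-1}\big[-a|u'|^p+(nk+rk')F(u)\big]\,,\qquad (um)'=r^{n-1}\big[|u'|^p-k\,uf(u)\big]\,.
$$
Thus \eqref{super} gives $(E+\lambda um)'\le0$ for $\theta\le\lambda\le a$, and also $rE'\ge-ar^n|u'|^p\ge-\mu E$.
\end{proof}

\begin{lemma}\label{point}
There is $\kappa>0$, independent of $u$, such that the following holds at every point where $r\ge R$ and $|u|\le\eps$.
\begin{itemize}
\item[(a)] If $P\ge0$, then $(r^\nu|u|)^q\le C\Pt$.
\item[(b)] If $P<0$, then $0<r^\alpha|u|\le C$.
\item[(c)] If $P\ge0$ and $r^\alpha|u|<\kappa$, then $ru'+su\ne0$ for every $s\in[\alpha,\beta]$.
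\end{itemize}
\end{lemma}

\begin{proof}
If $P\ge0$, then $(a-\theta)E=a\Pt-\theta P\le a\Pt$. Since $E\ge c(r^\nu|u|)^q$ by \eqref{size}, we get (a).

At a zero of $u$ we have $u'\ne0$ and $P=E>0$, so (b) and (c) hold there. Elsewhere put $w=-ru'/u$ and $z=r^pkF(u)/|u|^p$. Then
$$
P=r^{n-p}|u|^p\big(z-\psi(w)\big)\,,\qquad\text{where}\quad \psi(w)=\frac{p-1}{p}\,\phi(w)(\mu-w)\,.
$$
By \eqref{size}, $z$ lies between two positive constant multiples of $(r^\alpha|u|)^{q-p}$. If $P<0$, then $z<\max_\RR\psi<\infty$, which gives (b). If $P\ge0$ and $w\in[\alpha,\beta]$, then $z\ge\min_{[\alpha,\beta]}\psi>0$, because $[\alpha,\beta]\subset(0,\mu)$. This gives (c).
\end{proof}

\subsection{The behaviour at infinity}\label{sub22}

\begin{proposition}\label{tail}
For each $M>0$ there is $\rho_M\ge R$, independent of $u$, with the following property. Suppose that
\begin{equation}\label{entry}
\rho\ge\rho_M\,,\qquad |u(\rho)|<\eps\,,\qquad \Pt(\rho)<M\,.
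\end{equation}
Then one of two alternatives holds:
\begin{itemize}
\item[(i)] $u$ has fast decay and no zeros in $[\rho,\infty)$;
\item[(ii)] $u$ has slow decay and at most one zero in $[\rho,\infty)$, and $P<0$ for large $r$.
\end{itemize}
Moreover, if $P(\rho)<0$, or if $r^\alpha u$ and its derivative are positive at $\rho$, then (ii) holds and $u$ has no zeros in $[\rho,\infty)$.
\end{proposition}

\begin{proof}
By Lemma \ref{point}(a) and $\nu>\alpha>0$, we can choose $\rho_M$ so that
\begin{equation}\label{small}
|u|\le(CM)^{1/q}\,r^{-\nu}<\min\{\eps,\kappa r^{-\alpha}\}
\end{equation}
at every point $r\ge\rho_M$ where $|u|\le\eps$, $P\ge0$ and $\Pt<M$.

Suppose there is a first point after $\rho$ at which $|u|=\eps$. There $um\ge0$, so $P\ge0$, and $\Pt<M$ by Lemma \ref{mono}. This contradicts \eqref{small}. Hence on all of $[\rho,\infty)$ we have $|u|<\eps$ and $\Pt<M$, and $P$ is nonincreasing. The set
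$$
I=\{r\ge\rho\,:\,P(r)\ge0\}
$$
is therefore empty or an interval starting at $\rho$. By Lemma \ref{point}(b), it contains all the zeros of $u$ in $[\rho,\infty)$.

By \eqref{small} and Lemma \ref{point}(c), the continuous function $(r,s)\mapsto ru'+su$ does not vanish on $I\times[\alpha,\beta]$, so it has constant sign there. As $(r^su)'=r^{s-1}(ru'+su)$, we conclude that
\begin{equation}\label{same}
\text{$r^\alpha u$ and $r^\beta u$ are strictly monotone on $I$, in the same direction.}
\end{equation}
In particular $u$ has at most one zero in $[\rho,\infty)$.

Assume $I=[\rho,\infty)$. Then $r^\alpha u\to0$ by \eqref{small}. By \eqref{same}, $u$ has no zeros in $I$ and $r^\alpha|u|$ decreases, and hence so does $r^\beta|u|$. Thus $m'=O(r^{n-1+\delta-\beta(q-1)})$, which is integrable at infinity by \eqref{exps}. So $m$ has a finite limit and (i) holds. (The limit is not zero, since $m$ and $m'$ both have the sign of $-u$.)

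Assume instead that $I$ is bounded or empty, and pick $r_1\ge\rho$ with $P(r_1)<0$. For $r\ge r_1$ we have $a\,um\le P\le P(r_1)<0$. Lemma \ref{point}(b) gives $u\to0$, and therefore $|m|\to\infty$. So (ii) holds.

Finally, if $P(\rho)<0$, then $I$ is empty. If $r^\alpha u$ and its derivative are positive at $\rho$, then $r^\alpha u$ is positive and increasing on $I$ by \eqref{same}. In both cases $u$ has no zeros in $I$, and $I=[\rho,\infty)$ is excluded.
\end{proof}

\section{Proof of the main result}\label{sec3}

It suffices to prove (+), since (--) is statement (+) for the nonlinearity $-f(-u)$, which also satisfies \eqref{F}. There are five steps. We truncate $f$, prove an openness property and a closedness property for sets of initial values, deduce the theorem for the truncated equation, and remove the truncation.

\subsection{The truncated problem}\label{step1}

Until Section \ref{step5}, we redefine $f$ to be zero outside $[-d^-,d^+]$. Then $f$ is bounded and Lipschitz, and $0\le sf(s)\le C|s|^q$ on $\RR$.

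For a regular solution, $m'$ is integrable near $0$, so $m$ has a limit at $0$. This limit is zero, because $u$ is bounded and $r^{-(n-1)/(p-1)}$ is not integrable near $0$. Regular solutions are thus the continuous solutions of
\begin{equation}\label{int}
u(r)=d-\int_0^r t^\gamma\,\phi^{-1}\Big(\int_0^1\sigma^{n-1+\delta}h(\sigma t)f(u(\sigma t))\,d\sigma\Big)dt\,,
\end{equation}
where $\gamma=\frac{1+\delta}{p-1}>-1$. The inner integral is uniformly bounded and $\phi^{-1}$ is $C^1$. Hence replacing $u$ by $v$ changes the right-hand side by at most $C\int_0^rt^\gamma\max_{[0,t]}|u-v|\,dt$. By Picard iteration and Gronwall's lemma, $u(\cdot,d)$ exists on $[0,\infty)$, is unique, and depends continuously on $d$ in $C_{\rm loc}[0,\infty)$ and in $C^1_{\rm loc}(0,\infty)$. For $d>0$ its zeros are nondegenerate, so each bounded interval contains finitely many of them.

For $j\ge0$ we define
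\begin{align*}
\cD_j&=\{d>0\,:\,u(\cdot,d)\text{ tends to zero at infinity and has at most $j$ zeros}\}\,,\\
\cF_j&=\{d>0\,:\,u(\cdot,d)\text{ has fast decay and exactly $j$ zeros}\}\,,\\
\cS_j&=\{d>0\,:\,u(\cdot,d)\text{ has slow decay and exactly $j$ zeros}\}\,,
\end{align*}
and we put $\cD_{-1}=\varnothing$. Since $u(\cdot,d^+)\equiv d^+$, no $\cD_j$ contains $d^+$.

\subsection{The neighbours of a decaying solution}\label{step2}

\begin{lemma}\label{open}
For each $j\ge0$, the set $\cD_j$ is the disjoint union of $\cD_{j-1}$, $\cS_j$ and $\cF_j$. The set $\cG_j:=\cD_{j-1}\cup\cS_j$ is open and contains all small $d>0$.
\end{lemma}

\begin{proof}
Let $d_0\ge0$ be such that $u(\cdot,d_0)$ tends to zero. Its function $\Pt$ is eventually nonincreasing, so there is $M>0$ for which it satisfies \eqref{entry} at every large $\rho$. Once such a $\rho$ is fixed, $u(\cdot,d)$ also satisfies \eqref{entry} for all $d$ near $d_0$. Thus Proposition \ref{tail} applies to $u(\cdot,d)$ for all $d>0$ near $d_0$.

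First let $d_0>0$. By the proposition, $d_0\in\cF_i\cup\cS_i$ for some $i$, which proves the first assertion. Fix $\rho$ beyond the $i$ zeros of $u(\cdot,d_0)$ and, if $d_0\in\cS_i$, so large that $P(\rho)<0$. The zeros being nondegenerate, $u(\cdot,d)$ has exactly $i$ zeros in $[0,\rho)$ for $d$ near $d_0$. The proposition then gives
$$
d\in\cF_i\cup\cS_i\cup\cS_{i+1}\,.
$$
If $d_0\in\cS_i$, the inequality $P(\rho)<0$ persists for $d$ near $d_0$, and so $d\in\cS_i$. It follows that $\cG_j=\bigcup_{i<j}\cF_i\cup\bigcup_{i\le j}\cS_i$ is open.

Now let $d_0=0$, fix $\rho$ as in the first paragraph, and let $u=u(\cdot,d)$ with $d>0$. As long as $u$ stays positive, \eqref{int} gives $u\le d$, and hence
$$
0\le-u'(r)\le C\,d^{\frac{q-1}{p-1}}\,r^\gamma\,.
$$
Since $q>p$ and $\gamma>-1$, we get $u\ge d/2$ on $[0,\rho]$ for small $d$, and $u'(\rho)=o(d)$ as $d\to0$. So for small $d$ both $r^\alpha u$ and its derivative are positive at $\rho$. The proposition gives $d\in\cS_0\subset\cG_j$.
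\end{proof}

\subsection{Uniform decay of solutions with few zeros}\label{step3}

\begin{lemma}\label{closed}
For each $j\ge0$, $u(r,d)\to0$ as $r\to\infty$ uniformly for $d\in\cD_j$. Moreover $\cD_j$ is closed in $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $u=u(\cdot,d)$ with $d\in\cD_j$, and let $0<\eta\le\eps$. Suppose that $|u|\ge\eta$ somewhere in $[R,\infty)$, and let $r_0\ge R$ be the last point where $|u|=\eta$. We must bound $r_0$ independently of $d$.

One of the $j+1$ disjoint intervals $(t,4t)$, with $t=r_0,4r_0,\dots,4^jr_0$, contains no zero of $u$. On this interval $m$ is monotone, by \eqref{sys}, and $|u|\le\eps$. The mean value theorem gives $t_1\in(t,2t)$ and $t_2\in(3t,4t)$ at which $|u'|\le2\eps/t$. So $|m|\le Ct^{n-p}$ at $t_1$ and $t_2$, and by monotonicity on all of $[t_1,t_2]$. Since $t_2-t_1>t$, the mean value theorem applied to $m$ gives $\xi\in(t_1,t_2)$ with $|m'(\xi)|\le Ct^{n-p-1}$. The bound on $m$ also gives $|u'(\xi)|\le C/t$. Using $F\le|f|$ from \eqref{size}, we find
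$$
E(\xi)\le\xi^n|u'(\xi)|^p+\xi\,|m'(\xi)|\le Ct^{n-p}\,.
$$
By Lemma \ref{mono}, $r^\mu E$ is nondecreasing on $[r_0,\infty)$. As $r_0\le t<\xi<4^{j+1}r_0$,
$$
c\,\eta^q\,r_0^{\,n+\delta}\le E(r_0)\le4^{(j+1)\mu}E(\xi)\le C_j\,r_0^{\,n-p}\,,
$$
with $C_j$ independent of $d$. Since $\delta>-p$, this bounds $r_0$, and the decay is uniform.

If $d>0$ is a limit of points $d_i\in\cD_j$, uniform decay shows that $u(\cdot,d)$ tends to zero. If it had $j+1$ zeros, it would change sign $j+1$ times, and so would $u(\cdot,d_i)$ for large $i$. Hence $d\in\cD_j$.
\end{proof}

\subsection{The existence of fast and slow decay solutions}\label{step4}

By Lemma \ref{open}, and because $d^+\notin\cG_j$, there is a smallest positive number $A_j\le d^+$ which is not in $\cG_j$. We have $(0,A_j)\subset\cG_j\subset\cD_j$, so Lemma \ref{closed} gives
$$
A_j\in\cD_j\setminus\cG_j=\cF_j\,.
$$
In particular $A_j<d^+$. For $j=0$ we also have $(0,A_0)\subset\cG_0=\cS_0$.

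Let $j\ge1$. From $(0,A_{j-1}]\subset\cD_{j-1}\subset\cG_j$ we get $A_{j-1}<A_j$. The compact set $\cD_{j-1}\cap[A_{j-1},A_j]$ contains $A_{j-1}$ but not $A_j$. Its maximum $A_j^*$ therefore lies in $[A_{j-1},A_j)$, and
$$
(A_j^*,A_j)\subset\cG_j\setminus\cD_{j-1}=\cS_j\,.
$$
This proves (+) for the truncated equation.

\subsection{Removing the truncation}\label{step5}

Each solution found above starts in $(0,d^+)$ and tends to zero. If it left $(-d^-,d^+)$, it would have a maximum $\ge d^+$ or a minimum $\le-d^-$ at some $r>0$. There $u'=f(u)=0$, so $u$ would be constant by \eqref{const}, which is impossible. These solutions therefore stay in $(-d^-,d^+)$ and solve the original equation. Theorem \ref{main} is proved. \qed

\begin{remark}
Of the conditions on $h$ in \eqref{K}, we used only that $h$ is positive and bounded, that $\liminf_{r\to\infty}h(r)>0$, and that $rh'(r)\to0$ as $r\to\infty$. So the theorem also holds for $h(r)=2+\sin\log\log(e+r)$, for example, where the system of \cite{Sf} has no autonomous limit.
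\end{remark}

\begin{remark}
For the slow decay solutions, Lemma \ref{point}(b) gives $u=O(r^{-\alpha})$. Under \eqref{K}, the phase plane analysis of \cite{Sf} also identifies the limit of $r^\alpha u$. That refinement is not part of Theorem \ref{main} and is not needed here.
\end{remark}

\end{document}
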